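\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\nn}{\mathbf n}
\newcommand{\cc}{\mathbf c}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\Fi}{\mathcal F^{-1}}
\newcommand{\jm}{\langle\mu\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\FP}{\operatorname*{F.P.}}

\title{Determinants of first order boundary problems on Lipschitz domains.
The optimal regularity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A formula of Falomir, Gamboa Sarav\'\i, Muschietti, Santangelo and Solomin
expresses the variation of the determinant of a smooth local boundary problem
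through its Green function. We prove it in dimension $\nu$ for Lipschitz
boundaries and bounded boundary conditions, provided that the normal and the
boundary condition lie in $H^\sigma$ for some $\sigma>\nu/2-1$. A Dirac
operator on a cylinder shows, in every dimension, that the result fails for
$\sigma=\nu/2-1$.
\end{abstract}

\section{Introduction}

The determinant of a Dirac operator confined to a bounded region is the basic
one-loop quantity of bag models. It is usually defined by the $\zeta$-function
method, from Seeley's complex powers \cite{Seeley}.

Falomir, Gamboa Sarav\'\i, Muschietti, Santangelo and Solomin \cite{F,F2}
showed how to compute its variation. They consider first order elliptic
operators on a smooth compact domain of $\R^\nu$, differing by multiplication
operators, under a smooth local boundary condition with an Agmon cone. Theorem 1
of \cite{F} writes the logarithmic derivative of the determinant as a
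point-split trace of the Green function plus finitely many integrals of Seeley's
coefficients. More general formulas of this kind were given by Paycha and Scott
\cite{PS} on closed manifolds, and by Grubb \cite{Grubb} in Boutet de Monvel's
calculus, with an auxiliary operator of even order. For nonlocal conditions see
\cite{GS,Scott,Seiler}. In all these works the data are $C^\infty$.

Much less is known without smoothness. Bag operators on Lipschitz domains have
been constructed and studied (see \cite{BBZ,BKMP}). But even for Laplacians the
heat trace expansion on a general Lipschitz domain stops at the first boundary
term \cite{Brown,FL}. Determinants have been obtained for special singularities,
such as polygonal ones \cite{Kalvin}.

Here we determine how much Sobolev regularity the formula of \cite{F} needs.
Suppose that the boundary is Lipschitz, and that its normal and the boundary
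condition belong to $H^\sigma$. We prove the formula whenever
\[
\sigma>\nu/2-1 .
\]
The relevant $\zeta$-function then continues to $\re s>\nu-2-2\sigma$. The line
$\re s=\nu-2-2\sigma$ can be a natural boundary, so both the threshold and the
half-plane are optimal. For Dirac operators with bag conditions, the result
covers all polygons and convex domains in the plane, with jumps in the boundary
condition allowed, and Lipschitz conical points in every dimension.

The formula involves the boundary coefficient of order $\nu-2$, whereas the data
have only about half that many derivatives. We therefore run Seeley's recursion
only half way, for the problem and for its adjoint, and insert the results in a
stationary functional whose error is the product of the two defects. This device
is the variational principle of Hylleraas and Kohn \cite{Hyl,Kohn}, or Wigner's
$2n+1$ rule. A similar doubling of regularity was found by Smith and Zworski
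\cite{SZ} for heat traces with rough potentials.

Section 2 sets up the boundary problems and verifies our hypotheses for H\"older
data, and for bag conditions on arbitrary Lipschitz domains.

Section 3 introduces the determinant and the boundary coefficients.

Section 4 contains the main theorem and its proof.

Section 5 gives the example that shows optimality.

\section{Elliptic boundary problems on Lipschitz domains}

Let $M$ be the closure of a bounded Lipschitz domain in $\R^\nu$, $\nu\ge2$,
with outward unit normal $\nn$, and put $n=\nu-1$. Let $D$ be a first order
elliptic operator with smooth coefficients, acting in a Hermitian bundle $E$
over a neighborhood of $M$. Locally $D=\sum a_j\partial_j+V$, and we write
$a(\omega)=\sum\omega_ja_j$. A local boundary condition $B$ is given by a
measurable field $b$ of orthogonal projections in $E|_{\partial M}$. Unmarked
norms are $L^2$ norms, and $\jm=1+\mu$.

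Let $\W$ be the Hilbert space of those $u\in L^2(M)$ for which there are
$Du\in L^2(M)$ and $Tu\in L^2(\partial M)$ with
\[
D(1_Mu)=1_M\,Du-a(\nn)\,Tu\,dS .
\]
Its squared norm is $\|u\|^2+\|Du\|^2+\|Tu\|^2$. We denote by $D_B$ the operator
$D$ on $\{u\in\W:bTu=0\}$.

\begin{definition}\label{agmon}
The negative real axis is an \emph{Agmon direction} if:

1) $ia(\omega)+\mu$ is invertible on $M$ for $\omega\in\R^\nu$, $\mu\ge0$,
$(\omega,\mu)\ne0$.

2) At every point of the closed essential range of $X\mapsto(X,\nn(X),b(X))$,
and for $\xi\perp\nn$, $\mu\ge0$, $(\xi,\mu)\neq0$, the map $u\mapsto bu(0)$ is
a bijection from the decaying solutions of
$(-a(\nn)\partial_t+ia(\xi)+\mu)u=0$, $t>0$, onto the range of $b$.

3) For large $\mu$, the map $(D+\mu,bT):\W\to L^2(M)\times bL^2(\partial M)$ is
bijective and
\begin{equation}\label{est}
\jm^{1/2}\|u\|+\|Tu\|\le C\big(\jm^{-1/2}\|(D+\mu)u\|+\|bTu\|\big).
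\end{equation}
\end{definition}

Any other ray is reduced to this one by multiplying $D$ by a phase. The
conditions do not depend on $V$. The first two are those of \cite{F}. The third
accounts for corners and jumps; we shall see that it is automatic for H\"older
data.

A \emph{patch} is a neighborhood of a boundary point, with smooth coordinates
$X=(x,x_\nu)$ and an orthonormal frame of $E$, in which
$M=\{x_\nu\ge\varphi(x)\}$ for a Lipschitz function $\varphi$ on $\R^n$. Kernels
and adjoints in a patch refer to $dX$. We label points by $(x,t)$, where
$t=x_\nu-\varphi(x)$. Then $dX=dx\,dt$ and
\[
D=N\partial_t+\sum_{j\le n}a_j\partial_j+V,\qquad
N=a_\nu-\sum_{j\le n}a_j\partial_j\varphi,\qquad -a(\nn)\,dS=N\delta(t).
\]
The coefficients are smooth functions of $t$ and of
$\cc(x)=(x,\varphi,\nabla\varphi,b)$, and all but $N$ are Lipschitz. We say that
$(M,b)$ is \emph{of class $H^\sigma$} if $\partial M$ is covered by patches in
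which $\nabla\varphi$ and $b$ are locally $H^\sigma$ functions of $x$.

After shrinking a patch, we can extend $D$ to $\R^\nu$, with coefficients
constant near infinity, so that 1) persists and $D+\mu$ is invertible for all
$\mu\ge0$. Indeed, composing the coefficients with a smooth map of $\R^\nu$ into
the patch gives an extension $D'$ such that $(D'+\mu)^{-1}:L^2\to H^1$ is
uniformly bounded for $\mu\ge\mu_0$. Then $D'+\mu_0(1-\chi')$ serves, if the
cutoff $\chi'$ has small enough support.

The inverse $Q=Q(\mu)$ is a pseudodifferential operator with parameter
\cite{Shubin}. Its symbol is $q\sim\sum_{j\ge0}c_{-1-j}(X,\bar\xi,\mu)$, the
$c_{-1-j}$ being Seeley's interior coefficients. Its kernel satisfies, for every
$K$,
\begin{equation}\label{ker}
|Q(X,X')|\le C_K|X-X'|^{-n}(1+\jm|X-X'|)^{-K}.
\end{equation}

Fix a small box $U=\{|x|<2t_0,\ |t|<2t_0\}$ with closure in the patch. Let
$\chi$ be a cutoff supported in the patch and equal to $1$ near $\overline U$.
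Let $\chi_0(x)$, $\chi_1(t)$ be cutoffs equal to $1$ for $|x|,|t|\le3t_0/2$,
whose product is supported in $U$. Finitely many half boxes
$\{|x|<t_0,\ |t|<t_0\}$ cover $\partial M$.

We write $z=(\xi,\mu)$, and $\Lambda$ runs over $1,2,4,\dots$. Choose
$\psi\in C_c^\infty(1/2,2)$ so that $\vartheta(z)=\sum_\Lambda\psi(|z|/\Lambda)$
equals $1$ for $|z|\ge1$. Let $J_\Lambda$ be a mollifier in $x$ whose scale is a
small constant times $1/\Lambda$, so that it keeps our supports inside $U$.

A \emph{source} is a distribution $F=f(x,t)+\sum_ig_i(x)\delta(t-t_i)$, with $f$
and the finitely many $g_i$ in $L^2$. We put
\[
|F|_1=\int\|f(\cdot,t)\|\,dt+\sum\|g_i\|,\qquad
|u|_\infty=\operatorname*{ess\,sup}_t\|u(\cdot,t)\| .
\]

We use the theorem of Coifman, McIntosh and Meyer \cite{CMM} in its variable
coefficient form (see \cite[\S1]{MT}). Let $\kappa(x,w)$ be odd and homogeneous
of degree $-n$ in $w\in\R^{n+1}$, with each $w$-derivative uniformly bounded on
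$|w|=1$. Then the kernels
$\kappa(x,x-x',\varphi(x)-\varphi(x'))\,1_{|x-x'|>\epsilon}$ define operators
bounded on $L^2(\R^n)$, uniformly in $\epsilon$.

\begin{lemma}\label{slices}
Uniformly in $\mu\ge0$:

i) $|QF|_\infty+\jm^{1/2}\|QF\|\le C|F|_1$ and $|Qf|_\infty\le C\jm^{-1/2}\|f\|$.

ii) $|\chi1_Mu|_\infty\le C(\jm^{-1/2}\|(D+\mu)u\|+\|u\|+\|Tu\|)$ for $u\in\W$.

\noindent Moreover, $\W\subset H^{1/4}(M)$, and $H^1(M)$ is dense in $\W$.
\end{lemma}

\begin{proof}
Let $Q_{t,t'}$ be the operator on $L^2(\R^n)$ with kernel $Q(x,t;x',t')$, and
let $l=|t-t'|>0$. Part i) follows by Young's inequality from
$\|Q_{t,t'}\|\le C(1+\jm l)^{-2}$, which we now prove.

Since $|X-X'|\asymp|x-x'|+l$, Schur's test and (\ref{ker}) give this bound when
$\jm l\ge1$. When $\jm l<1$ they dispose of the regions $|x-x'|<l$ and
$|x-x'|>1/\jm$. Let $\kappa(X,\cdot)$ be the inverse Fourier transform of
$(ia(\bar\xi))^{-1}$. We have
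\[
|\partial_{\bar\xi}^\beta(q-(ia(\bar\xi))^{-1})|
\le C\jm^{1/2}|\bar\xi|^{-3/2-|\beta|}.
\]
Hence, in the remaining region, the kernel differs from
$\kappa(X,x-x',\varphi(x)-\varphi(x'))$ by
$O(\jm^{1/2}|x-x'|^{1/2-n}+l|x-x'|^{-n-1})$. Schur's test bounds this error, and
the quoted theorem bounds the main term.

Part ii) follows from i) and
\begin{equation}\label{rep}
\chi1_Mu=Q\big(\chi1_M(D+\mu)u+1_M[D,\chi]u+\chi N\,Tu\,\delta(t)\big).
\end{equation}
The bracket lies in $H^{-3/4}$, so $\W\subset H^{1/4}$.

For the density we may take $u$ supported in $U$. As $D(t1_Mu)\in L^2$, we have
$t\nabla u\in L^2(M)$. So the translates $u_\epsilon(x,t)=u(x,t+\epsilon)$ are
in $H^1(M)$, and $Du_\epsilon-(Du)_\epsilon$ is bounded in $L^2$. Their traces
are bounded by ii). Thus $u_\epsilon\to u$ weakly in $\W$, which suffices.
\end{proof}

By density, Green's formula holds between $\W$ and the corresponding space for
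$D^*$. The next statement supplies our examples. Its proof uses two standard
methods: symbol smoothing, and Friedrichs' symmetrizers \cite{Fr}.

\begin{proposition}\label{ex}
The negative axis is an Agmon direction in each of the following cases.

i) $\nn$ and $b$ are H\"older continuous, and 1) and 2) hold.

ii) $b$ has half the rank of $E$, and there is a smooth endomorphism $S$ such
that $S+S^*>0$, every $Sa(\omega)$ is Hermitian, and
$\langle Sa(\nn)e,e\rangle\ge c|e|^2$ on $\ker b$, with $c>0$.
\end{proposition}

\begin{proof}
i) Let $\epsilon\in(0,1)$ be a H\"older exponent. Let $p(x,t,z)$ be the decaying
solution of $(N\partial_t+i\sum a_j\xi_j+\mu)p=0$, $bp|_{t=0}=b$, with
coefficients frozen at $(x,0)$. It depends on $x$ as a smooth function of $\cc$.
Expanding this function in a Fourier series in $\cc$ shows that the operator
with symbol $p(x,0,z)$ is bounded on $L^2$, uniformly in $\mu$.

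For $g=bg$ supported in a half box, set
\[
u_\Lambda=\chi_0\chi_1\int e^{ix\xi}(J_\Lambda p)\,\psi(|z|/\Lambda)\,
\hat g(\xi)\frac{d\xi}{(2\pi)^n},\qquad f_\Lambda=1_M(D+\mu)u_\Lambda .
\]
Only $\Lambda\ge\mu/2$ contribute. Apart from a factor $e^{-ct\Lambda}$, the
symbols $J_\Lambda p$ and $J_\Lambda p-p$ and the symbol of $g\mapsto f_\Lambda$
are $O(1)$, $O(\Lambda^{-\epsilon})$ and $O(\Lambda^{1-\epsilon})$. So are their
$\Lambda\partial_\xi$-derivatives. Schur's test gives
$\|u_\Lambda\|\le C\Lambda^{-1/2}\|g\|$ and
$|f_\Lambda|_1\le C\Lambda^{-\epsilon}\|g\|$. By Lemma \ref{slices},
$u=\chi\sum_\Lambda(u_\Lambda-Qf_\Lambda)$ converges in $\W$, and
\[
\mu^{1/2}\|u\|+\|Tu\|\le C\|g\|,\qquad
\|(D+\mu)u\|+\|bTu-g\|\le C\mu^{-\epsilon}\|g\| .
\]
Interior data are reduced to boundary data with the operators $\chi Q$. A
partition of unity and a Neumann series now give a right inverse of $(D+\mu,bT)$
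obeying (\ref{est}). The adjoint problem, with condition
$(1-b)a(\nn)^*Tv=0$, satisfies the same hypotheses. Its solvability and Green's
formula give injectivity.

ii) Condition 1) follows from ellipticity and
$\re\langle S(ia(\omega)+\mu)e,e\rangle=\mu\re\langle Se,e\rangle$. For the
equation in 2), integration by parts shows that the nondegenerate form
$\langle Sa(\nn)e,e\rangle$ is $\le0$ on the initial values of solutions
decaying at $+\infty$, and $\ge0$ on those of solutions decaying at $-\infty$.
Its signature is zero, since $\nn$ can be deformed to $-\nn$. Both spaces
therefore have half the dimension. The first meets $\ker b$ trivially, which
gives 2).

Estimate (\ref{est}) follows from
$\langle Sa(\nn)e,e\rangle\ge\frac c2|e|^2-C|be|^2$ and
\[
2\re\langle S(D+\mu)u,u\rangle\ge(c'\mu-C)\|u\|^2
+\int_{\partial M}\langle Sa(\nn)Tu,Tu\rangle .
\]
So the range is closed. If $(S^*v,g)$ is orthogonal to it, then
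$(S(D+\mu))^*v=0$, and $v$ has an $L^2$ trace with $Sa(\nn)Tv=-g\perp\ker b$.
The form is $\le0$ on such vectors $Tv$. In the corresponding inequality for
$(S(D+\mu))^*$ the boundary term has the opposite sign, so $v=0$ and $g=0$.
\end{proof}

Case i) contains the problems of \cite{F}. Our $D_B$ is then the operator used
there, since it extends that operator and they share resolvent points.

For the Dirac operator $D=\sum\gamma_j\partial_j+V$, case ii) with $S=I$
contains the bag condition $\gamma(\nn)u=u$ on every Lipschitz domain. In even
dimensions let $u_\pm$ be the chiral components of $u$. With
$S=e^{i\phi\gamma_5}$, $|\phi|<\pi/2$, case ii) contains
$u_-=\kappa\,\gamma(\nn)u_+$ for every bounded measurable $\kappa$ such that
$\re(e^{i\phi}\kappa)\ge c>0$. Up to the sign of $D$, this includes all the
conditions of \cite[\S5]{F}, for which $\kappa=-1/w$.

\section{Complex powers and boundary coefficients}

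From now on the negative axis is an Agmon direction, and the spectrum of $D_B$
avoids $(-\infty,0]$. Put $R(\mu)=(D_B+\mu)^{-1}$. Condition 3) then holds for
all $\mu\ge0$, because a solution $u$ at $\mu_0$ yields the solution
$u+(\mu_0-\mu)R(\mu)u$ at $\mu$.

By Lemma \ref{slices}, $R(\mu)=R(0)(1-\mu R(\mu))$ is bounded in the Schatten
class of exponent $5\nu$. So $R(\mu)^K$ has trace norm $O(\jm^{5\nu-K})$. For a
smooth endomorphism $A$ and $5\nu<\re s<K-1$ we have
\begin{equation}\label{Z}
Z_A(s):=\Tr(AD_B^{-1-s})=\frac{\Gamma(K)}{\Gamma(1+s)\Gamma(K-1-s)}
\int_0^\infty\mu^{K-2-s}\Tr(AR(\mu)^K)\,d\mu .
\end{equation}

Let $D_\alpha=D+V_\alpha$ be a family of such operators, where $V_\alpha$ is a
$C^1$ family of smooth endomorphisms, and let $A_\alpha=\partial_\alpha V_\alpha$.
From $\partial_\alpha\Tr R^K=-K\Tr(A_\alpha R^{K+1})$ we get, for large $\re s$,
\begin{equation}\label{rel}
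\Tr\big((D_\alpha)_B^{-s}-(D_0)_B^{-s}\big)
=-s\int_0^\alpha Z_{A_\beta}(s)\,d\beta ,
\end{equation}
where $Z_{A_\beta}$ is formed with $D_\beta$. We define
$\ln[\Det(D_\alpha)_B/\Det(D_0)_B]$ as minus the derivative at $s=0$ of the
continuation of (\ref{rel}). This agrees with the usual quotient whenever the
two determinants exist separately.

\begin{lemma}\label{solve}
Let $F$ be a source supported in $U\cap M$, with all $t_i>0$, and let
$g\in bL^2(\partial M)$. There is exactly one $u\in L^2(M)$, with a trace
$Tu\in L^2(\partial M)$, such that $(D+\mu)(1_Mu)=F-a(\nn)Tu\,dS$ and $bTu=g$.
It satisfies
\[
|1_{U\cap M}u|_\infty+\|Tu\|\le C(|F|_1+\|g\|).
\]
The kernel of $H=Q-R$ is smooth for $X,X'\in U\cap\{t>0\}$, and
\begin{equation}\label{H}
|H(X,X')|\le Cr^{-n}(1+\jm r)^{-1}\qquad\text{if }t,t'\ge r .
\end{equation}
\end{lemma}

\begin{proof}
Put $u=\chi QF+u'$, where $u'\in\W$ solves $(D+\mu)u'=-[D,\chi]QF$ and
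$bTu'=g-bT\chi QF$. The last trace exists because $QF$ is $H^1$ near $t=0$. The
bound follows from (\ref{est}) and Lemma \ref{slices}, and uniqueness from 3).

If $QF$ is replaced by $Q(\cdot,X')$ and $g=0$, then $u'=-H(\cdot,X')$ in $U$.
By (\ref{ker}) its data have norms $O(r^{-n/2}(1+\jm r)^{-1})$, and by
(\ref{est}) so have $u'$ and $Tu'$. Apply (\ref{rep}) to $u'$ and use the
Cauchy--Schwarz inequality. This gives (\ref{H}).
\end{proof}

Near an interior point of $M$ we define $Q$ in the same way. The same proof then
shows that $H$ is smooth and $O(\jm^{-\infty})$.

We now construct the boundary coefficients. Fix $\sigma>0$ with
$2\sigma\notin\mathbb Z$, and let $(M,b)$ be of class $H^{\sigma_1}$ with
$\sigma_1>\sigma$. Write $\sigma=m+\theta$, with $m$ an integer and
$0<\theta<1$. Let $A$ be supported in a half box, and put $h=1/|z|$.

For $t'>0$ and $0\le r\le t_0$, consider the operator on functions on $t>0$
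\begin{equation}\label{L}
\LL(\epsilon)=N_\epsilon\partial_t+\sum_{j\le n}a_{j,\epsilon}
(i\xi_j+\epsilon\partial_j)+\mu+\epsilon V_\epsilon+\delta(t)N_\epsilon bT
\sim\sum_{l\ge0}\epsilon^l\LL_l ,
\end{equation}
where the subscript $\epsilon$ means evaluation at $(x,r+\epsilon(t-t'))$. For
$r=t'$ and $\epsilon=1$ this is the boundary problem conjugated by $e^{ix\xi}$.

For matrix valued functions put $\langle u,v\rangle=\int\tr(v^*u)\,dx\,dt$. Our
functions will jump at $t=t'$. We pair a mass $\delta(t-t')$ with $u(t'+0)$, or
with $v(t'-0)$. Integration by parts then gives
$\langle\LL(\epsilon)u,v\rangle=\langle u,\LL(\epsilon)^*v\rangle$, where
$\LL(\epsilon)^*$ is the formal adjoint in $t>0$ plus
$-\delta(t)(1-b)N_\epsilon^*T$.

Let $F=\chi_0(x)\delta(t-t')I$ and $F'=A(x,r)^*\delta(t-t')$. For $k\le m$
define decaying functions $u_k,v_k$ by Seeley's recursion:
\begin{equation}\label{rec}
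\sum_{l\le k}\LL_lu_{k-l}=\delta_{k0}F,\qquad
\sum_{l\le k}\LL_l^*v_{k-l}=\delta_{k0}F' .
\end{equation}
A superscript $0$ denotes the same objects on the whole $t$-axis, with the
boundary terms omitted.

\begin{lemma}\label{reg}
If $t_0$ is small, these functions exist and are homogeneous of degree $-k$ in
$(1/t,1/t',z)$. For $t\ne t'$ their $H^{\sigma-k}$ norms in $x$ are
$O(h^ke^{-c|t-t'|/h})$. For $t>0$ those of $u_k^0-u_k$ and $v_k^0-v_k$ are
$O(h^ke^{-c(t+t')/h})$. These bounds persist under $h\partial_t$,
$h^{-1}\partial_z$ and $\partial_r$.
\end{lemma}

\begin{proof}
For fixed $x$, $\LL_0$ is a constant coefficient system in $t$ without imaginary
characteristic roots. For $r=0$ its boundary problem is uniquely solvable by 2).
Indeed, $(\xi,0)$ differs from a tangential covector by a multiple of the
conormal, and this only multiplies the solutions by an oscillating exponential.
Solvability extends to small $r$ by compactness, and to $\LL_0^*$ by duality.

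Homogeneity follows by scaling, so take $h=1$. The Green kernel of $\LL_0$ is
that of the whole line, which is $O(e^{-c|t-\tilde t|})$, plus a term
$O(e^{-c(t+\tilde t)})$. Both are smooth in $(\cc,z,r)$. By induction, each
function in the statement is a finite sum of monomials
\[
\Phi(\cc,t,t',z,r)\,\partial^{\beta_1}\cc\cdots\partial^{\beta_p}\cc
\quad\text{of weight }\textstyle\sum|\beta_i|\le k,
\]
where $\Phi$ and its derivatives obey the stated exponential bound.

Differentiation in $x$ raises the weight by one. So it remains to bound
monomials of weight at most $m$ in $H^\theta$. Cut off $\cc$, so that it has
compact support and lies in $L^\infty\cap H^{\sigma_1}$. By interpolation, its
Littlewood--Paley piece of frequency $\Lambda$ is $O(\Lambda^{-2\sigma_1/p})$ in
$L^p$, $p\ge2$. Summing, we find $\theta'\in(\theta,1)$ such that for
$|\beta|\le m$
\[
\partial^\beta\cc\in L^{2\sigma/|\beta|},\qquad
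\|\partial^\beta\cc(\cdot+y)-\partial^\beta\cc\|_{L^{2\sigma/(|\beta|+\theta)}}
\le C|y|^{\theta'} .
\]
Since $(m+\theta)/2\sigma=1/2$, H\"older's inequality shows that the $L^2$
modulus of continuity of such a monomial is $O(|y|^{\theta'})$. Hence it lies in
$H^\theta$.
\end{proof}

Insert $u=\sum_{k\le m}\epsilon^ku_k$ and $v=\sum_{k\le m}\epsilon^kv_k$ in
\begin{equation}\label{B}
\mathcal B(u,v)=\langle u,F'\rangle+\langle F,v\rangle
-\langle\LL(\epsilon)u,v\rangle .
\end{equation}
For $j<2\sigma$, let $e_j(t',z;r)$ be the coefficient of $\epsilon^j$ in
$\mathcal B^0-\mathcal B$. It is well defined. In
$\langle\LL_lu_k,v_i\rangle$ the $x$-derivative can be placed on a factor in
$H^1$, unless $i=k=m$ and $l\ge1$. In that case $j\ge2m+1$, so $\theta>1/2$ and
we use the duality of $H^{\pm1/2}$.

By (\ref{rec}), adding higher terms to $u$ and $v$ changes (\ref{B}) by
$O(\epsilon^{2m+2})$. Thus $e_j$ does not depend on the choice of $\sigma$. The
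\emph{boundary coefficients} are
\begin{equation}\label{d}
d_j(t,z)=\sum_{l\le j}\frac{t^l}{l!}\,\partial_r^le_{j-l}(t,z;0),\qquad
\bar d_j(z)=\int_0^\infty d_j(t,z)\,dt .
\end{equation}
They are integrals along the boundary of local expressions, linear in $A$. By
Lemma \ref{reg}, $\partial_z^\beta\partial_r^le_j$ and $\partial_z^\beta d_j$
are $O(h^{j+|\beta|}e^{-ct/h})$. So $\bar d_j$ is smooth for $z\ne0$ and
homogeneous of degree $-1-j$.

\section{The determinant in terms of the Green function}

Let $f(\xi,\mu)$ be smooth on $(\R^l\times[0,\infty))\setminus0$ and homogeneous
of degree $-1-j$, $j\ge0$. We define $f^\vee$ as the inverse Fourier transform
of $f(\cdot,0)$ if $j<l-1$, as that of $1_{|\xi|\ge1}f(\cdot,0)$ if $j=l-1$, and
as $0$ if $j\ge l$. For $j=l-1$ we put
\[
\ell(f)=\frac1{(2\pi)^l}\int_{|\omega|=1}\int_0^\infty
\ln\mu\;\partial_\mu f(\omega,\mu)\,d\mu\,d\omega .
\]
This is the contour integral of $f\ln\lambda/\lambda$ used in \cite{F}, written
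on the cut $\lambda=-\mu$. Let $I_f(\mu)$ be the constant term in the expansion
of $(2\pi)^{-l}\int_{|\xi|<L}\vartheta f\,d\xi$ in powers of $L$ and $\ln L$, as
$L\to\infty$.

\begin{lemma}\label{hom}
i) $I_f$ is smooth on $[0,\infty)$, and
$I_f^{(K)}=(2\pi)^{-l}\int\partial_\mu^K(\vartheta f)\,d\xi$ for $K\ge l$.

ii) $I_f(\mu)=\mu^{l-1-j}(p+p'\ln\mu)$ for $\mu\ge1$. Here $p'=0$ if $j\ge l$,
and $p=-\ell(f)$ if $j=l-1$.

iii) $\Fi[(\vartheta f)(\cdot,0)](y)-f^\vee(y)\to I_f(0)$ as $y\to0$.
\end{lemma}

\begin{proof}
Taylor's formula in $\mu/|\xi|$ shows that the expansion exists, and that its
divergent terms are polynomials in $\mu$ of degree less than $l$. This gives i).
The form of $I_f$ in ii) follows by scaling. If $j=l-1$, then
\[
\int_{|\xi|<L}f(\xi,1)\,d\xi
=\int_{|\omega|=1}\int_{1/L}^\infty f(\omega,\mu)\frac{d\mu}\mu\,d\omega ,
\]
and an integration by parts gives $p$. In iii) the difference of the two symbols
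is integrable, and the integral of the subtracted one has no constant term.
\end{proof}

Let $G_B$ be the Green function, that is, the kernel of $D_B^{-1}$. In the
smooth coordinates $X$ put
\[
G^{\rm reg}(X,X')=G_B(X,X')-\sum_{j=0}^{\nu-1}c_{-1-j}^\vee(X,X-X').
\]

\begin{theorem}\label{main}
Let $M\subset\R^\nu$ be a compact Lipschitz domain and let $(M,b)$ be of class
$H^\sigma$, with $\sigma>\nu/2-1$. Let $D_\alpha=D+V_\alpha$ be as in Section 3,
so that the negative axis is an Agmon direction and the spectrum of
$(D_\alpha)_B$ avoids $(-\infty,0]$. Then:

a) For every smooth $A$, the function $Z_A(s)$ continues meromorphically to
$\re s>\nu-2-2\sigma$, with at most simple poles at $s=0,1,\dots,\nu-1$.

b) The continuation of (\ref{rel}) is regular at $s=0$, and
\[
\frac{\partial}{\partial\alpha}\ln\frac{\Det(D_\alpha)_B}{\Det(D_0)_B}
=\FP_{s=0}Z_{A_\alpha}(s).
\]
If $\sigma>(\nu-1)/2$, each of the two determinants exists separately.

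c) If $A$ is supported in a half box, the following limit exists and
\begin{equation}\label{formula}
\begin{split}
\FP_{s=0}Z_A(s)=\lim_{y\to0}\Big\{&\int_0^\infty\!dt\int
\tr\big[A(x,t)\,G^{\rm reg}(x,t;x-y,t)\big]dx
+\sum_{j=0}^{\nu-2}\bar d_j^{\,\vee}(y)\Big\}\\
&+\int_M\tr\big[A\,\ell(c_{-\nu})\big]\,dX-\ell(\bar d_{\nu-2}).
\end{split}
\end{equation}
If $A$ is supported near an interior point, the same formula holds with $y=0$
and without the $\bar d_j$. A partition of unity gives the general case.
\end{theorem}

\noindent\textbf{Proof.}
The half-plane in a) is open, so we may decrease $\sigma$ slightly. We are then
in the situation of Section 3, with $2\sigma>n-1$. Let $A$ be supported in a
half box, and put
\[
Y(t,y,\mu)=\int\tr\big[A(x,t)H(x,t;x-y,t)\big]\chi_0(x-y)\,dx ,
\]
with $Y=0$ for $t\ge t_0$. Let $\hat Y(t,z)$ be its Fourier transform in $y$.
The main step is to expand $\hat Y$ to order $2\sigma$.

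\begin{lemma}\label{double}
For $\Lambda/2\le|z|\le2\Lambda$ and $0<t'\le t_0$,
\begin{equation}\label{exp}
\hat Y(t',z)=\sum_{j<2\sigma}d_j(t',z)+\mathcal E
+O(\Lambda^{-2\sigma}e^{-ct'\Lambda}),\quad
\mathcal E=\langle e^{-ix\xi}He^{ix\xi}\Delta_+,\Delta'_+\rangle .
\end{equation}
Here $\Delta_+,\Delta'_+$ are sources supported in $U\cap\{t\ge t'/2\}$. They
and all their $\Lambda\partial_\xi$-derivatives are $O(\Lambda^{-\sigma})$ in
$|\cdot|_1$. Moreover, $\mathcal E=O(\Lambda^{-2\sigma})$.
\end{lemma}

\begin{proof}
Take $r=t'$, $\epsilon=1$, and write $\LL=\LL(1)$, $J=J_\Lambda$. Then
\[
\hat Y=\langle(\LL^0)^{-1}F,F'\rangle-\langle\LL^{-1}F,F'\rangle ,
\]
where the inverses are given by $Q$ and by Lemma \ref{solve}. Put
\[
u=\chi_1\Big(\sum_{k<m}u_k+Ju_m\Big),\qquad
v=\chi_1\Big(\sum_{k<m}v_k+Jv_m\Big),
\]
and let $\Delta=F-\LL u$, $\Delta'=F'-\LL^*v$ be the defects. The cutoff
$\chi_1$ causes errors $O(e^{-c/h})$, which we ignore. We write
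$\LL=\sum_{l\le2m+2}\LL_l$, where the last term now stands for the Taylor
remainder.

\emph{The defects.} By Lemma \ref{reg}, $|\LL_lu_k|_1=O(h^{k+l})$ for $k<m$. As
$\LL_0$ contains no $x$-derivative, $|\LL_0(J-1)u_m|_1=O(h^{m+\theta})$. For
$l\ge1$ we have $|\LL_lJu_m|_1=O(h^{l+m+\theta-1})$. The terms with $k+l\le m$
cancel $F$ by (\ref{rec}). Therefore
\[
|\Delta|_1+|\Delta'|_1=O(h^\sigma).
\]
The same holds for the free problem and for $\Lambda\partial_\xi$-derivatives.
Set $\Delta_+=1_{t>t'/2}\Delta^0$, and define $\Delta'_+$ similarly. By Lemma
\ref{reg},
\begin{equation}\label{near}
|\Delta-\Delta_+|_1+|\Delta^0-\Delta_+|_1=O(h^\sigma e^{-ct'/h}),
\end{equation}
and likewise with primes.

\emph{The stationary identity.} Let $w=\LL^{-1}F-u$. The boundary part of
$\Delta$ lies in the range of $Nb$, so $w=\LL^{-1}\Delta$ by Lemma \ref{solve}.
The equation shows that $Nw$ has bounded variation in $t$ with values in
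$H^{-1}_{\rm loc}$. It is also bounded in $L^2$, so it has one-sided weak limits
there. Since $v$ is piecewise smooth in $t$ with values in $H^1$, we may
integrate by parts: $\langle w,\LL^*v\rangle=\langle\Delta,v\rangle$. Writing
$F'=\LL^*v+\Delta'$, we obtain
\[
\langle\LL^{-1}F,F'\rangle=\mathcal B(u,v)
+\langle\LL^{-1}\Delta,\Delta'\rangle .
\]
The same identity holds for the free problem. By Lemmas \ref{slices} and
\ref{solve}, both inverses define bounded pairings between sources. Subtracting
and using (\ref{near}), we get
\[
\hat Y=\mathcal B^0-\mathcal B+\mathcal E+O(h^{2\sigma}e^{-ct'/h}),\qquad
\mathcal E=O(h^{2\sigma}).
\]

\emph{Removal of the mollifier.} In $\mathcal B$, consider first the terms
$\langle\LL_lJu_m,Jv_m\rangle$ with $l\ge1$. If $\theta<1/2$, they do not enter
the $e_j$, and they are $O(h^{l+2m+2\theta-1})=O(h^{2\sigma})$ because
$\|J\|_{H^\theta\to H^{1/2}}=O(h^{\theta-1/2})$. If $\theta>1/2$, deleting $J$
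changes them by $O(h^{2\sigma})$, because
$\|J-1\|_{H^\theta\to H^{1-\theta}}=O(h^{2\theta-1})$.

Put $u^\flat=(J-1)u_m$ and $v^\flat=(J-1)v_m$, which are $O(h^\sigma)$ in
$|\cdot|_\infty$. The effect of $J$ on all the other terms together is
\[
\langle u^\flat,\Delta_1'\rangle+\langle\Delta_1,v^\flat\rangle
-\langle\LL_0u^\flat,v^\flat\rangle ,\qquad
\Delta_1=F-\LL_0u_m-\sum_{k<m}\LL u_k ,
\]
with $\Delta_1'$ defined analogously. By (\ref{rec}), $\Delta_1$ is a sum of
terms $-\LL_lu_k$ with $k<m<k+l$. So $|\Delta_1|_1=O(h^{m+1})$, similarly for
$\Delta_1'$, and this effect is $O(h^{2\sigma})$. Once $J$ is deleted, the
remaining terms $\langle\LL_lu_k,v_i\rangle$ with $i+k+l>2\sigma$ are
$O(h^{2\sigma})$ too.

All these errors are bilinear expressions in the $u_k,v_i$, of the same form for
the two problems. In their difference, each term either is integrated over
$t\le0$, or contains a factor $u_k^0-u_k$ or $v_i^0-v_i$. By Lemma \ref{reg} it
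gains a factor $e^{-ct'/h}$. Thus
\[
\mathcal B^0-\mathcal B=\sum_{j<2\sigma}e_j(t',z;t')+O(h^{2\sigma}e^{-ct'/h}).
\]
Finally, Taylor's formula in $r$ replaces this sum by $\sum d_j$, with an error
of the same kind.
\end{proof}

The term $\mathcal E$ need not decay exponentially in $t'\Lambda$. We recover
enough decay by integrating over $\xi$.

\begin{lemma}\label{rem}
The function $\rho(t,y,\mu)=Y-\sum_{j<2\sigma}\Fi[\vartheta d_j]$ satisfies
\[
\int_0^\infty\sup_y|\rho(t,y,\mu)|\,dt\le C\jm^{\,n-1-2\sigma},
\]
and $\int_0^\infty\rho\,dt$ is continuous in $(y,\mu)$.
\end{lemma}

\begin{proof}
For $t>0$, $Y$ is continuous and compactly supported in $y$. Hence
\[
\rho=\Fi[(1-\vartheta)\hat Y]+\sum_\Lambda\rho_\Lambda,\qquad
\rho_\Lambda=\Fi\Big[\psi(|z|/\Lambda)\Big(\hat Y-\sum d_j\Big)\Big].
\]
The first term is bounded, by Lemmas \ref{slices} and \ref{solve}, and vanishes
unless $t\le t_0$ and $\mu\le1$. We claim that
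\begin{equation}\label{shell}
|\rho_\Lambda|\le C\Lambda^{-2\sigma}
\big(\Lambda^ne^{-ct\Lambda}+1_{t\Lambda\ge1}\,t^{-n}(1+\jm t)^{-1}\big).
\end{equation}
For $t>t_0$ this follows from the decay of the $d_j$. For $t\le t_0$, Lemma
\ref{double} leaves only the contribution of $\mathcal E$ when $t\Lambda\ge1$.
Up to a constant it is
\[
\iiint e^{i(y-x+x')\xi}\,\psi(|z|/\Lambda)\,
\tr\big[\Delta'_+(X)^*H(X,X')\Delta_+(X')\big]\,dX\,dX'\,d\xi .
\]
Integration by parts in $\xi$ produces a factor $(1+\Lambda|y-x+x'|)^{-2n}$, at
the price of $\Lambda\partial_\xi$-derivatives. Convolution with this factor has
norm $O(\Lambda^{-n})$ on $L^2(\R^n)$, while $\xi$ ranges over a set of measure
$O(\Lambda^n)$. So the integral is $O(\Lambda^{-2\sigma}\sup|H|)$, the supremum
being over heights at least $t/2$. Now (\ref{H}) gives (\ref{shell}).

The $t$-integral of (\ref{shell}) is
$O\big(\Lambda^{n-1-2\sigma}\ln(2+\Lambda/\jm)\big)$, and only $\Lambda\ge\jm/3$
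occur. Since $2\sigma>n-1$, the series converges locally uniformly in $\mu$ and
has the asserted bound. Each $\int\rho_\Lambda\,dt$ is continuous by dominated
convergence.
\end{proof}

We can now finish the proof of the theorem. For a large integer $L$ define the
continuous function
\[
\begin{split}
\tau(\mu)={}&\int_M\tr A\Big[\sum_{j<L}I_{c_{-1-j}}(\mu)
+\int\Big(q-\sum_{j<L}\vartheta c_{-1-j}\Big)\frac{d\bar\xi}{(2\pi)^\nu}\Big]dX\\
&-\sum_{j<2\sigma}I_{\bar d_j}(\mu)-\int_0^\infty\rho(t,0,\mu)\,dt .
\end{split}
\]
If $A$ is supported near an interior point, the second line is replaced by
$-\int\tr[A\,H(X,X)]\,dX$. The function $\tau$ has three properties.

First, $\tau(0)$ is the limit in (\ref{formula}). Indeed, $G_B=Q(0)-H(0)$, and
$Q(0)-\sum c^\vee_{-1-j}$ is continuous in the whole patch. For small $y\ne0$,
$H(0)$ contributes
\[
\int_0^\infty Y\,dt=\sum_j\Fi[\vartheta\bar d_j](y)+\int_0^\infty\rho\,dt ,
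\]
the $t$-integrals converging after integration by parts in $\xi$. It remains to
apply Lemma \ref{hom} iii) and Lemma \ref{rem}.

Second, by the same lemmas, as $\mu\to\infty$
\begin{equation}\label{as}
\tau(\mu)=\sum_{n-1-2\sigma<j\le n}\mu^j(p_j+p_j'\ln\mu)+O(\mu^{n-1-2\sigma}),
\end{equation}
where $p'_j=0$ for $j<0$ and
$p_0=-\int_M\tr[A\,\ell(c_{-\nu})]\,dX+\ell(\bar d_{\nu-2})$.

Third, for large $K$,
\begin{equation}\label{der}
\tau^{(K-1)}(\mu)=(-1)^{K-1}(K-1)!\,\Tr(AR(\mu)^K).
\end{equation}
To see this, pair $\tau$ with the derivative of order $K-1$ of a test function
of $\mu$. By Lemma \ref{rem}, in the last term we may integrate in $\mu$ first,
and so move the derivatives onto $Y$ and $\vartheta d_j$. The functions
$\partial_\mu^{K-1}(\vartheta d_j)$ are integrable in $(t,\xi)$, and they cancel
the $I_{\bar d_j}$ by Lemma \ref{hom} i). What remains is the integral over the
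diagonal of the kernel of
$A\,\partial_\mu^{K-1}(Q-H)=A\,\partial_\mu^{K-1}R$. This operator is of trace
class and its kernel is continuous in the interior, so the integral is its
trace. This proves (\ref{der}), and shows that $\tau$ is smooth on $[0,\infty)$.

Insert (\ref{der}) in (\ref{Z}), and split $\tau$ smoothly into a compactly
supported part and a part vanishing near $0$. Integrate by parts $K-1$ times.
For the first part this is legitimate when $\re s<0$. For the second it is
legitimate when $\re s>5\nu$: insert a dilated cutoff and remove it using
(\ref{as}). We obtain
\[
Z_A(s)=-\frac{\sin\pi s}{\pi}\Big(\int_0^1+\int_1^\infty\Big)
\mu^{-1-s}\tau(\mu)\,d\mu ,
\]
each integral being continued from its own half-plane of convergence.

Together with (\ref{as}), this proves a). Near $s=0$ the two integrals add up to
$p_0'/s^2+(p_0-\tau(0))/s+O(1)$. Hence $\FP_{s=0}Z_A=\tau(0)-p_0$, which is c).

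All our estimates are locally uniform in $\alpha$. By Vitali's theorem,
$s(s-1)\cdots(s-n)Z_{A_\alpha}(s)$ is therefore continuous in $\alpha$, locally
uniformly in $s$. So (\ref{rel}) can be continued under the integral sign, which
gives the formula in b). If $\sigma>(\nu-1)/2$, then
$\Tr D_B^{-s}=Z_I(s-1)$ is regular at $s=0$ by a). \qed

\medskip
If the data are smooth, we may take $\varphi=0$ and $\sigma$ as large as we
like. By (\ref{exp}) the $d_j$ are then the homogeneous terms of $\hat Y$, so
\[
d_j=\sum_{l\le j}\frac{t^l}{l!}\int
\tr\big[\partial_t^lA(x,0)\,\tilde d_{-1-j+l}(x,t;\xi,t;-\mu)\big]dx ,
\]
where the $\tilde d$ are Seeley's boundary coefficients, normalized as the terms
of the symbol-kernel of $H$. Thus (\ref{formula}) reduces to Theorem 1 b) of
\cite{F}, integrated along the boundary.

By Proposition \ref{ex} i), that formula holds under the original conditions 1)
and 2) alone as soon as $\partial M$ is $C^{1+\sigma}$ and $b$ is $C^\sigma$,
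with $\sigma>\nu/2-1$. Proposition \ref{ex} ii) gives the singular examples of
the Introduction. Indeed, functions of bounded variation on a curve lie in
$H^\sigma$ for $\sigma<1/2$, and a smooth homogeneous function of degree zero on
$\R^n\setminus0$ lies locally in $H^\sigma$ for $\sigma<n/2$.

\section{A Dirac operator on a cylinder}

We now show that the exponent in Theorem \ref{main} cannot be improved.

\begin{theorem}\label{sharp}
Let $\nu\ge2$ and $\sigma\ge0$. There are a Dirac operator on a smooth $M$, a
boundary condition $b\in C^\sigma\cap H^\sigma$ and a constant $A$ with the
following properties. The negative axis is an Agmon direction, the spectrum of
$D_B$ avoids $(-\infty,0]$, and $Z_A$ is meromorphic in $\re s>\nu-2-2\sigma$,
but it has no meromorphic continuation across any point of the line
$\re s=\nu-2-2\sigma$. In particular, Theorem \ref{main} fails for
$\sigma=\nu/2-1$.
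\end{theorem}

\begin{proof}
Let $M=\mathbb T^n\times[0,1]$, with $\mathbb T=\R/2\pi\mathbb Z$. It is
diffeomorphic to a smooth domain of $\R^\nu$, and our hypotheses are invariant
under diffeomorphisms. Let
$D=\gamma_\nu\partial_t+\sum_{j\le n}\gamma_j\partial_j$ act on triples
$(u^1,u^2,u^3)$ of spinors. Put $P_\pm=(1\pm\gamma_\nu)/2$, fix a unit spinor
$e=P_+e$, and let $T_-u=\langle u|_{t=0},\gamma_1e\rangle$.

For a real function $\beta$ on $\mathbb T^n$ with $\sup|\beta|<1$, impose
$P_-u^i=0$ at $t=1$, and at $t=0$
\[
P_+u^1=\beta\,(T_-u^2)\,e,\qquad P_+u^2=\beta\,(T_-u^3)\,e,\qquad P_+u^3=0 .
\]
The projection $b$ is a smooth function of $\beta$, and Proposition \ref{ex} ii)
applies with $S=I$. If $(D_B+\mu)u=0$ with $\mu\ge0$, Green's formula gives
$Tu=0$. The extension of $u$ by zero then solves the equation on
$\mathbb T^n\times\R$, so $u=0$. As the resolvent is compact, the spectrum
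avoids $(-\infty,0]$. We take $Au=(0,0,u^1)$.

\emph{The trace is quadratic in $\beta$.} Let $R_0$ be the resolvent for a
single spinor with $\beta=0$. Let $\mathcal Pg$ be the solution of $(D+\mu)u=0$
with $P_+u|_{t=0}=ge$ and $P_-u|_{t=1}=0$. Solving the equation in $t$, one
finds that $\mathcal K=T_-\mathcal P$ is the Fourier multiplier $-ik$, where
\[
k(\xi,\mu)=\frac{\lambda(\xi)}{\mu+\omega\coth\omega},\qquad
\omega=\sqrt{\mu^2+|\xi|^2},\qquad
\lambda(\xi)=\langle\gamma(\xi)e,\gamma_1e\rangle .
\]
The linear form $\lambda$ is nonzero.

The block of $R$ from the third spinor to the first is
$\mathcal P\beta\mathcal K\beta T_-R_0$, and
$\partial_\mu\mathcal K=-T_-R_0\mathcal P$. Fix a large $K$. After $K-1$
derivatives in $\mu$, every term contains a trace class power of $R_0$, so its
factors may be permuted cyclically. With nonzero constants $C_i$ we get
\[
\Tr(AR^K)=C_1\Tr\partial_\mu^K(\beta\mathcal K\beta\mathcal K)
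=C_2\sum_{\xi,\eta\in\mathbb Z^n}|\hat\beta(\eta)|^2\,
\partial_\mu^K\big[k(\xi,\mu)k(\xi+\eta,\mu)\big].
\]
Replace $k$ by $k_0=\lambda(\xi)/(\mu+\omega)$, and then the sum over $\xi$ by
an integral, using Poisson's formula. The derivatives of order $a$ of $k_0$ are
$O(\omega^{-a})$, so both errors are $O(\mu^{-\infty})$, uniformly in $\eta$.
The sum over $\xi$ becomes $\mu^{n-K}\Phi(\eta/\mu)$, where
\[
\Phi(\eta)=\int\partial_\mu^K\big[k_0(\xi,\mu)k_0(\xi+\eta,\mu)\big]_{\mu=1}d\xi .
\]

\emph{Properties of $\Phi$.} It is smooth and even, and
$\Phi(\eta)=O(1/|\eta|)$. If both factors are differentiated, the decay holds
because $\max(|\xi|,|\xi+\eta|)\ge|\eta|/2$. If only the first is, its oddness
in $\xi$ lets us replace the second by
$k_0(\xi+\eta,1)-k_0(\eta,1)=O(|\xi|/|\eta|)$. The remaining case is symmetric.

Also $\Phi\not\equiv0$. Let $\check k_0(y,\mu)$ be the inverse Fourier transform
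of $k_0$, which is odd in $y$. For $y\ne0$, the inverse transform of
$\mu^{n-K}\Phi(\eta/\mu)$ is a nonzero multiple of
$\partial_\mu^K[\check k_0(y,\mu)^2]$, as one sees by inserting a Gaussian
cutoff in $k_0$. If $\Phi\equiv0$, then $\check k_0(y,\mu)^2$ is a polynomial in
$\mu$ that tends to zero at infinity, so it vanishes. Then $k_0(\cdot,1)$ would
be a polynomial, whereas it is bounded and nonconstant.

By continuity we can thus choose $\eta_0\in\mathbb Z^n\setminus0$ such that
$\phi(r)=\Phi(r\eta_0)$ does not vanish identically. Its Mellin transform
$\tilde\phi(w)=\int_0^\infty r^{w-1}\phi(r)\,dr$ converges for $0<\re w<1$,
continues meromorphically to $\re w<1$, and is not identically zero.

\emph{Choice of $\beta$.} Let
\[
\beta(x)=\sum_{j\ge1}\beta_j\cos(N_j\eta_0\cdot x),\qquad
N_j=2^{2^j},\qquad\beta_j=\frac{N_j^{-\sigma}}{2j^2}.
\]
Then $\beta\in C^\sigma\cap H^\sigma$ and $\sup|\beta|<1$. Put $w=s+1-n$. For
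$0<\re w<1$,
\[
\int_1^\infty\mu^{n-2-s}\phi(N_j/\mu)\,d\mu
=N_j^{-w}\tilde\phi(w)-\int_1^\infty r^{w-1}\phi(N_jr)\,dr .
\]
The last integral is holomorphic and locally $O(1/N_j)$ in $\re w<1$. Therefore
(\ref{Z}) gives
\[
\Gamma(1+s)\Gamma(K-1-s)Z_A(s)
=C_3\,\tilde\phi(w)\sum_{j\ge1}j^{-4}\big(2^{-w-2\sigma}\big)^{2^j}+\Psi(w),
\]
with $\Psi$ holomorphic in $\re w<1$. By Hadamard's gap theorem, the unit circle
is a natural boundary for $\sum j^{-4}\zeta^{2^j}$. It corresponds to the line
$\re w=-2\sigma$, that is, to $\re s=\nu-2-2\sigma$.
\end{proof}

In this example the roughness is carried by the boundary condition. It shows
that the common exponent of $\nn$ and $b$ in Theorem \ref{main} is optimal, on
both the Sobolev and the H\"older scale. It does not decide whether a particular
geometric condition, such as the MIT bag, tolerates a rougher boundary.

\end{document}
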